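# One word decides convergence: sharp criteria for analytic realizations of Lie subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak h$ be a subalgebra of finite codimension $d$ in a Lie algebra $\mathfrak g$. Beauchard, Le Borgne and Marbach proved that $(\mathfrak g,\mathfrak h)$ is realized by analytic vector fields if and only if all iterated brackets of every finite subset of $\mathfrak g$ grow at most factorially modulo $\mathfrak h$. We show that it suffices to test the brackets $\operatorname{ad}_{a_1}^{m_1}\cdots\operatorname{ad}_{a_d}^{m_d}s$, where $s$ runs over a generating set and $(a_1,\dots,a_d)$ is one fixed word in the generators. The length $d$ and our rank condition on the word are both optimal. We also prove a criterion using one random element, a descent theorem along singular formal maps, and a sharp extension to Gevrey and more general classes.

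## 1. Introduction

### 1.1 Setting and known results

Let $K=\mathbb R$ or $\mathbb C$. Throughout, $\mathfrak g$ is a Lie algebra over $K$ generated by a set $S$, possibly infinite, and $\mathfrak h$ is a subalgebra of finite codimension $d\ge1$. Let $\chi:\mathfrak g\to\mathfrak g/\mathfrak h\cong K^d$ be the quotient map. We write $[g_1,\dots,g_n]=[g_1,[g_2,\dots,g_n]]$.

A *realization* of $(\mathfrak g,\mathfrak h)$ is a homomorphism $\rho$ from $\mathfrak g$ to the formal vector fields in finitely many variables such that $\mathfrak h=\{g:\rho(g)(0)=0\}$. It is *convergent* if every $\rho(g)$ converges. It is *uniformly convergent* if all $\rho(g)$ converge on one polydisc. We apply the same adjectives to a pair that has such a realization.

Realizations in $d$ variables exist and are unique up to a formal change of coordinates ([GS]; see also [BLM, Corollary 3.8]). Draisma [D], building on work of Blattner, gave explicit realizations and proved their convergence when $\dim\mathfrak g<\infty$. The best general result known to us is the following.

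**Theorem** (Beauchard–Le Borgne–Marbach [BLM, Theorem 1.8]). *The pair is convergent if and only if, for every finite $F\subset\mathfrak g$, there is $C_F$ such that*
$$\|\chi[g_1,\dots,g_n]\|\le C_F^n\,n!\qquad(n\ge1,\ g_i\in F).\tag{1}$$
*In that case the Blattner–Draisma realizations converge.*

There are related results for functions. Morimoto proved that a formal series converges if it satisfies Cauchy estimates for all words in a bracket-generating family of analytic vector fields (see [HM, Theorem 6.3]). Jakubczyk [J] proved that convergence along a family of vector fields implies convergence along their commutators. Realization criteria for Chen–Fliess series appear in [F], [R] and [BLM].

These criteria assume estimates for all words in a family. We claim no novelty for the mere idea of restricting that family to generators. Our main result restricts the test to a single ordered word.

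### 1.2 New results

A *word* is a finite sequence $\mathbf a=(a_1,\dots,a_N)$ in $\mathfrak g$, with repetitions allowed. Put
$$\Gamma_{\mathbf a}(g)=\sum_{m\in\mathbb N^N}\chi\big(\operatorname{ad}_{a_1}^{m_1}\cdots\operatorname{ad}_{a_N}^{m_N}g\big)\frac{t^m}{m!}\in K[[t]]^d .$$
Let $\Omega_{\mathbf a}$ be the $d\times N$ matrix whose $j$-th column is $\Gamma_{\mathbf a}(a_j)|_{t_j=\dots=t_N=0}$. We call $\mathbf a$ *dominant* if some $d\times d$ minor of $\Omega_{\mathbf a}$ is a nonzero series. Dominance is therefore certified by finitely many brackets.

If $\mathbf b$ is a basis of a complement of $\mathfrak h$, then $\Omega_{\mathbf b}(0)$ is invertible and $\rho_{\mathbf b}=\Omega_{\mathbf b}^{-1}\Gamma_{\mathbf b}$ is the Blattner–Draisma realization (§3). For a word in $S$, however, $\Omega_{\mathbf a}(0)$ has rank less than $d$ unless $\chi(S)$ spans $K^d$. This degeneracy is the main difficulty.

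**Theorem A (one word).** *There is a dominant word of length $d$ with letters in $S$. For every dominant word $\mathbf a$ with letters in $S$:*

1. *The pair is convergent if and only if $\Gamma_{\mathbf a}(s)$ converges for each $s\in S$.*
2. *The pair is uniformly convergent if and only if these series converge on a common polydisc.*

*In each case every $\rho_{\mathbf b}$ has the stated property.*

For $k$ generators, this test involves $k\binom{n+d-2}{d-1}$ brackets of length $n$. Condition (1) involves $k^n$ such brackets for $F=S$ alone, and it is imposed on every finite $F$. Section 6 shows that neither dominance nor the length $d$ can be relaxed.

Theorem A extends Draisma's unconditional result to infinite dimension.

**Corollary.** *Suppose the ad-locally finite elements of $\mathfrak g$ generate a subalgebra $\mathfrak g_0$ with $\mathfrak g_0+\mathfrak h=\mathfrak g$. Then the pair is uniformly convergent.*

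For example, this applies to every finite-codimensional subalgebra of $\langle X,Y\mid \operatorname{ad}_X^pY=\operatorname{ad}_Y^qX=0\rangle$.

**Theorem B (one random element).** *Let $W\cong K^d$ be a complement of $\mathfrak h$, and assume $S$ contains a basis of $W$. Let $X$ be the set of $a\in W$ such that*
$$\limsup_n\big(\|\chi(\operatorname{ad}_a^ns)\|/n!\big)^{1/n}<\infty\quad\text{for each }s\in S.$$
*If the pair is convergent, then $X=W$. Otherwise $X$ is pluripolar in $\mathbb C^d$, hence Lebesgue-null in $W$.*

In particular, $(\mathfrak g,\mathfrak h)$ is convergent as soon as $(\mathfrak k,\mathfrak k\cap\mathfrak h)$ is convergent for every two-generated subalgebra $\mathfrak k$.

The next result is a nonlinear analogue of the Gabrielov–Eakin–Harris theorem recalled in §5. Here the map itself is not assumed to converge. *Meromorphic* means a quotient of convergent series. A Lie algebra of formal vector fields is *transitive* if its values at $0$ span $K^d$.

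**Theorem C (descent).** *Let $L$ be a transitive Lie algebra of formal vector fields in $d$ variables, generated by $S$. Let $\Phi:(K^d,0)\to(K^d,0)$ be a formal map with $\det D\Phi\not\equiv0$. The following are equivalent.*

1. *The field $\Phi^*s=(D\Phi)^{-1}(s\circ\Phi)$ is meromorphic for each $s\in S$.*
2. *For some formal diffeomorphism $\psi$, the map $\psi\circ\Phi$ and all fields in $\psi_*L$ converge.*

To measure divergence, call $M=(M_k)$ a *weight sequence* if, for some $H$,
$$M_0=1\le M_k,\qquad M_jM_k\le M_{j+k},\qquad M_{k+1}\le H^{k+1}M_k.$$
For $w\in\mathbb N^N$, let $\mathcal C_M^w$ be the set of series $f$ with $|f_m|\le C_f^{|m|+1}M_{w\cdot m}$. We write $\mathcal C_M$ when $w=(1,\dots,1)$. The choice $M\equiv1$ gives the convergent series, and $M_k=k!^\sigma$ gives the series of Gevrey order $\sigma$.

Let $\ell(g)$ be the least $k\ge1$ such that $g$ is a linear combination of brackets of at most $k$ generators. Then $\ell([g,g'])\le\ell(g)+\ell(g')$. Choose an *adapted basis* $\mathbf b$: each $b_i$ is a bracket of $w_i$ generators, and for every $k$ the vectors $\chi(b_i)$ with $w_i\le k$ form a basis of $\chi\{g:\ell(g)\le k\}$. A word $\mathbf a\in S^d$ is *regular* if $\det\Omega_{\mathbf a}$ vanishes at $0$ to order exactly $\sum_i(w_i-1)$.

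**Theorem D (growth classes).** *Regular words exist. Let $\mathbf a$ be regular, let $\mathbf b$ be adapted with weights $w$, and let $M$ be a weight sequence. The following are equivalent.*

* (a) *The entries of $\Gamma_{\mathbf a}(s)$ lie in $\mathcal C_M$ for each $s\in S$.*
* (b) *For every finite $F\subset S$, $\|\chi[s_1,\dots,s_n]\|\le C_F^n\,n!\,M_n$ for all $n\ge1$ and $s_i\in F$.*
* (c) *For every finite $F\subset\mathfrak g$,*
$$\|\chi[g_1,\dots,g_n]\|\le C_F^n\,n!\,M_{\ell(g_1)+\dots+\ell(g_n)}\qquad(n\ge1,\ g_i\in F).\tag{2}$$
* (d) *Every $\rho_{\mathbf b}(g)$ has components in $\mathcal C_M^w$.*

*For $S=\mathfrak g$, these conditions hold if and only if some realization has all its components in $\mathcal C_M$.*

The theorem of [BLM] corresponds to (b) with $S=\mathfrak g$ and $M\equiv1$. For $M_k=k!^\sigma$, bounds on the generators give a realization of Gevrey order $\sigma\max_iw_i$. This order is optimal (§6).

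Finally, let $G:U(\mathfrak g)\to K^q$ be linear. An *analytic realization* of $G$ is a homomorphism $\rho$ into convergent vector fields, together with a convergent $K^q$-valued series $h$, such that $G(u)=(\rho(u)h)(0)$ for all $u$.

**Theorem E (Chen–Fliess series).** *Suppose the subalgebra $\mathfrak h=\{g:G(gU(\mathfrak g))=0\}$ has finite codimension $d\ge1$, and let $\mathbf a\in S^d$ be dominant. Then $G$ has an analytic realization if and only if $G(e^{t_1a_1}\cdots e^{t_da_d}u)$ converges for every product $u$ of at most $d$ generators, including $u=1$.*

**Method.** A dominant word makes $\mathfrak g$ act by vector fields with poles on a fixed hypersurface through $0$. After blowing up the origin and moving to a generic point of the exceptional divisor, the poles become powers of a parameter $\varepsilon$ that is never differentiated. An $n$-fold bracket then costs only $C^nn!$, and its image under $\chi$ is one Taylor coefficient of order $O(n)$ in $\varepsilon$. The proofs of Theorems A and D are self-contained.

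## 2. Estimates

We use a weighted version of the norms of [BLM, §2.3]:
$$\|f\|_r=\sum_m|f_m|\,r^{|m|}/M_{w\cdot m}.$$
For vectors and matrices we sum over the entries. These norms are submultiplicative, and $f\in\mathcal C_M^w$ exactly when $\|f\|_r<\infty$ for some $r>0$. Hence $\mathcal C_M^w$ is a ring. If $f\in\mathcal C_M^w$ and $f(0)=0$, then $\|f\|_r\to0$ as $r\to0$. By the geometric series, every element with nonzero constant term is a unit.

For each fixed $c$ there is $H_c$ such that
$$M_{k+c}\le H_c^{k+1}M_k.\tag{3}$$
So if an element of $\mathcal C_M^w$ is divisible by a variable, the quotient lies in $\mathcal C_M^w$.

Now take variables $(\varepsilon,y_1,\dots,y_N)$ with weights $(1,0,\dots,0)$, and call the resulting ring $\mathcal A$. Let $\mathcal V$ be the Lie algebra of fields $\sum_ju^j\partial_{y_j}$ with $u^j\in K[[\varepsilon,y]][1/\varepsilon]$. Its bracket commutes with multiplication by $\varepsilon$. We identify vector fields with column vectors.

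For $r'<r$ we have $k\,r'^{\,k-1}\le r^k/(r-r')$. Since $y_j$ has weight zero, this gives $\|\partial_{y_j}f\|_{r'}\le\|f\|_r/(r-r')$. Therefore
$$\|[u,u']\|_{r'}\le\frac2{r-r'}\|u\|_r\|u'\|_r.\tag{4}$$
In particular $\mathcal A^N$ is a subalgebra of $\mathcal V$.

**Lemma 1.** *Let $\lambda:\mathfrak g\to\mathcal V$ be a homomorphism. Let $P$ be a $d\times N$ matrix over $\mathcal A$ such that $\chi(g)$ is the coefficient of $\varepsilon^0y^0$ in $P\lambda(g)$ for all $g$.*

(i) *Suppose $u_i=\varepsilon^{p_i}\lambda(g_i)\in\mathcal A^N$ with $p_i\ge0$. Then for $0<r\le1$,*
$$\|\chi[g_1,\dots,g_n]\|\le\|P\|_r\;n!\;M_{p_1+\dots+p_n}\prod_{i=1}^n\frac{4e}{r}\Big(\frac2r\Big)^{p_i}\|u_i\|_r .$$

(ii) *Suppose $p\ge0$ and $\varepsilon^p\lambda(s)\in\mathcal A^N$ for all $s\in S$. Then $\varepsilon^{p\ell(g)}\lambda(g)\in\mathcal A^N$ for all $g$, and for every finite $F\subset\mathfrak g$,*
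$$\|\chi[g_1,\dots,g_n]\|\le C_F^n\,n!\,M_{p(\ell(g_1)+\dots+\ell(g_n))}\qquad(g_i\in F).$$

*Proof.* Apply (4) $n-1$ times, decreasing the radius by $r/(2n)$ each time. Since $n^n\le e^nn!$,
$$\|[u_1,\dots,u_n]\|_{r/2}\le(4n/r)^{n-1}\prod_i\|u_i\|_r\le n!\,(4e/r)^n\prod_i\|u_i\|_r.$$
Put $k=\sum p_i$. Then $\chi[g_1,\dots,g_n]$ is the coefficient of $\varepsilon^ky^0$ in $f=P[u_1,\dots,u_n]$. This coefficient has norm at most $(2/r)^kM_k\|f\|_{r/2}$, which proves (i).

The first assertion of (ii) holds because $\mathcal A^N$ is a subalgebra stable under multiplication by $\varepsilon$. The second then follows from (i). ∎

Call a possibly infinite set $F\subset\mathfrak g$ *tame* if there is $\nu:F\to(0,\infty)$ such that
$$\|\chi[g_1,\dots,g_n]\|\le n!\,\nu(g_1)\cdots\nu(g_n)\qquad(n\ge1,\ g_i\in F).$$

Given positive weights $w$, assign degree $w\cdot m-w_i$ to the monomial field $x^m\partial_i$. Degrees add under brackets. A field has *$w$-order $\ge k$* if all its monomials have degree at least $k$.

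**Lemma 2.** *Let $\rho$ be a realization in $N$ variables, and let $w$ be any positive integer weights. If every $\rho(s)$, $s\in S$, has $w$-order $\ge-1$ and components in $\mathcal C_M^w$, then (2) holds. If $\rho$ is uniformly convergent, then $\mathfrak g$ is tame.*

The order condition is automatic when $w=(1,\dots,1)$.

*Proof.* The maps $\chi$ and $g\mapsto\rho(g)(0)$ have the same kernel. So $\chi(g)=A\rho(g)(0)$ for a constant matrix $A$. Put
$$\lambda(g)=\sum_i\varepsilon^{-w_i}\rho(g)^i(\varepsilon^{w_1}y_1,\dots,\varepsilon^{w_N}y_N)\,\partial_{y_i},\qquad P=A\operatorname{diag}(\varepsilon^{w_i}).$$
These satisfy the hypotheses of Lemma 1. The substitution $x_i=\varepsilon^{w_i}y_i$ does not increase $\|\cdot\|_r$ for $r\le1$. The order condition says that $\varepsilon\lambda(s)$ has no pole, so $\varepsilon\lambda(s)\in\mathcal A^N$. Now apply Lemma 1(ii) with $p=1$.

If $\rho$ is uniformly convergent, take $M\equiv1$ and $w=(1,\dots,1)$. One value of $r$ makes $\|\varepsilon\lambda(g)\|_r$ finite for all $g$. Apply Lemma 1(i). ∎

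## 3. Formal constructions

Given a word $\mathbf a$, let $E\in U(\mathfrak g)[[t]]$ be either
$$E_{\mathbf a}=e^{t_1a_1}\cdots e^{t_Na_N}\qquad\text{or}\qquad e^Z,\quad Z=\sum_jt_ja_j .$$
Put $Tg=EgE^{-1}$ and $Y_j=(\partial_jE)E^{-1}$. Both lie in $\mathfrak g[[t]]$. In the two cases, respectively,
$$Y_j=e^{t_1\operatorname{ad}a_1}\cdots e^{t_{j-1}\operatorname{ad}a_{j-1}}a_j,\qquad Y_j=\sum_{n\ge0}\frac{\operatorname{ad}_Z^na_j}{(n+1)!}.$$
Set $\Gamma(g)=\chi(Tg)$ and $\Omega=(\chi Y_1,\dots,\chi Y_N)$. For $E=E_{\mathbf a}$ these are $\Gamma_{\mathbf a}$ and $\Omega_{\mathbf a}$. Let $\mathbb F$ be the fraction field of $K[[t]]$, and view $v\in\mathbb F^N$ as the field $\sum v^j\partial_{t_j}$.

The next lemma extends the computation of [BLM, §2.1] to singular $\Omega$.

**Lemma 3.** *Suppose $\Gamma(g)=\Omega v$ and $\Gamma(g')=\Omega v'$ with $v,v'\in\mathbb F^N$. Then:*

(i) *$\Gamma([g,g'])=\Omega[v,v']$.*

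(ii) *$\Lambda(Eg)=v(\Lambda(E))$ for every linear $\Lambda:U(\mathfrak g)\to K^q$ vanishing on $\mathfrak hU(\mathfrak g)$.*

*Proof.* Work in $\mathfrak g[[t]]\otimes_{K[[t]]}\mathbb F$. There the kernel of $\chi$ is $\mathfrak h[[t]]\otimes\mathbb F$, which is stable under brackets and under the $\partial_j$.

Differentiating the definitions gives $\partial_j(Tg)=[Y_j,Tg]$ and $\partial_iY_j-\partial_jY_i=[Y_i,Y_j]$. With $Y_v=\sum v^jY_j$, it follows that
$$v(Tg')=[Y_v,Tg'],\qquad v(Y_{v'})-v'(Y_v)=Y_{[v,v']}+[Y_v,Y_{v'}].$$
By hypothesis, $R=Tg-Y_v$ and $R'=Tg'-Y_{v'}$ lie in $\ker\chi$. Expanding with the identities above gives
$$v(R')-v'(R)+[R,R']=T[g,g']-Y_{[v,v']}.$$
The left side lies in $\ker\chi$, which proves (i).

For (ii), write $Eg=(Tg)E=v(E)+RE$. After clearing denominators, $RE$ has coefficients in $\mathfrak hU(\mathfrak g)$. ∎

If $\mathbf b$ is a basis of a complement of $\mathfrak h$, part (i) shows that $\rho_{\mathbf b}=\Omega_{\mathbf b}^{-1}\Gamma_{\mathbf b}$ is a realization. By Step 1 of [BLM, §2.1], it is the Blattner–Draisma realization, with the basis numbered in reverse order.

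**Lemma 4.**

(i) *Assume (2). For every word $\mathbf a$ and every $g$, the entries of $\Gamma_{\mathbf a}(g)$ lie in $\mathcal C_M^w$, where $w_j=\ell(a_j)$. The same holds for $\rho_{\mathbf b}(g)$, with $w_j=\ell(b_j)$.*

(ii) *If $F$ is tame and $\mathbf a$ is a word in $F$, the series $\Gamma_{\mathbf a}(g)$, $g\in F$, converge on a common polydisc. If $S\cup\{b_1,\dots,b_d\}$ is tame, then $\rho_{\mathbf b}$ is uniformly convergent.*

*Proof.* (i) The coefficient of $t^m$ in $\Gamma_{\mathbf a}(g)$ is bounded by $C^{|m|+1}(|m|+1)!\,M_{w\cdot m+\ell(g)}/m!$. Now use $|m|!/m!\le N^{|m|}$ and (3). The claim for $\rho_{\mathbf b}$ follows because $\det\Omega_{\mathbf b}$ is a unit of $\mathcal C_M^w$.

(ii) The same coefficient is bounded by $\nu(g)(|m|+1)(N\max_j\nu(a_j))^{|m|}$, which proves the first claim. For the second, $\Omega_{\mathbf b}^{-1}$ and all $\Gamma_{\mathbf b}(s)$ are holomorphic on one complex polydisc. So are all $\rho_{\mathbf b}(s)$, and hence all their brackets. ∎

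The next proof is a formal version of Krener's accessibility argument [Kr].

**Lemma 5.** *There is a dominant word in $S^d$.*

*Proof.* Suppose $\mathbf a\in S^k$, with $0\le k<d$, and the columns of $\Omega_{\mathbf a}$ are independent over $\mathbb F$. By Lemma 3,
$$\mathfrak k=\{g:\Gamma_{\mathbf a}(g)\in\Omega_{\mathbf a}\mathbb F^k\}$$
is a subalgebra. It is proper: since $\Gamma_{\mathbf a}(g)(0)=\chi(g)$, the vectors $\Gamma_{\mathbf a}(g)$ span $\mathbb F^d$. So some $a_{k+1}\in S$ lies outside $\mathfrak k$. Appending this letter adds the independent column $\Gamma_{\mathbf a}(a_{k+1})$ to $\Omega_{\mathbf a}$. Conclude by induction. ∎

Now let $\mathbf b$ be adapted, with weights $w$, and use coordinates in which $\chi(b_i)=e_i$. Then $\ell(b_i)=w_i$, and
$$\chi_i(g)=0\quad\text{whenever }\ell(g)<w_i.\tag{5}$$
Consequently, for a word $\mathbf a$ in $S$ and $s\in S$,
$$\text{the $i$-th rows of $\Gamma_{\mathbf a}(s)$ and $\Omega_{\mathbf a}$ vanish to order at least $w_i-1$.}\tag{6}$$

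**Lemma 6.** *Each $\rho_{\mathbf b}(g)$ has $w$-order $\ge-\ell(g)$. Regular words exist.*

*Proof.* By (5), $\Gamma_{\mathbf b}(g)_i$ contains only monomials $x^m$ with $w\cdot m\ge w_i-\ell(g)$. In particular, the $(i,j)$ entry of $\Omega_{\mathbf b}$ contains only monomials with $w\cdot m\ge w_i-w_j$. This property of matrices is stable under sums and products, so it holds for $\Omega_{\mathbf b}^{-1}=\sum_k(I-\Omega_{\mathbf b})^k$. The first claim follows.

For the second we use the nilpotent approximation (compare [Be]). For $s\in S$, let $\hat s$ be the part of degree $-1$ of $\rho_{\mathbf b}(s)$. Then $[\hat s_1,\dots,\hat s_n]$ is the part of degree $-n$ of $\rho_{\mathbf b}[s_1,\dots,s_n]$. Since $\partial_i$ has degree $-w_i$,
$$[\hat s_1,\dots,\hat s_n]^i(0)=\begin{cases}\chi_i[s_1,\dots,s_n]&\text{if }n=w_i,\\0&\text{otherwise.}\end{cases}\tag{7}$$
Applied to the brackets $b_i$, this shows that the fields $\hat s$ generate a transitive Lie algebra.

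Apply Lemma 5 to that algebra, with evaluation at $0$ in place of $\chi$. We obtain a dominant word $\hat{\mathbf a}=(\hat a_1,\dots,\hat a_d)$ with $a_j\in S$. By (7), row $i$ of $\Omega_{\hat{\mathbf a}}$ is the homogeneous part of degree $w_i-1$ of row $i$ of $\Omega_{\mathbf a}$. By (6), $\det\Omega_{\hat{\mathbf a}}\ne0$ is the lowest homogeneous part of $\det\Omega_{\mathbf a}$. Its degree is $\sum(w_i-1)$. ∎

## 4. Singular charts and Theorems A, B and D

A *singular chart* of $(\mathfrak g,\mathfrak h)$ consists of a $d\times d$ matrix $\Theta$ over $K[[t_1,\dots,t_N]]$, where $N\ge d$, and a linear map $\Gamma:\mathfrak g\to K[[t]]^d$, such that:

* $\delta=\det\Theta$ is a nonzero series;
* $\Gamma(g)(0)=\chi(g)$ for all $g$;
* $g\mapsto v_g=\sum_{j\le d}(\Theta^{-1}\Gamma(g))_j\,\partial_{t_j}$ is a Lie algebra homomorphism.

Let $\mu$ be the order of vanishing of $\delta$. The *defect* is the least integer $\kappa\ge0$ such that $\operatorname{adj}(\Theta)\Gamma(s)$ vanishes to order at least $\mu-\kappa$ for all $s\in S$. Here $\operatorname{adj}$ denotes the adjugate matrix. Clearly $\kappa\le\mu$.

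**Proposition 7.** *Suppose that the entries of $\Theta$ and of all $\Gamma(s)$, $s\in S$, lie in $\mathcal C_M$. Then for every finite $F\subset\mathfrak g$,*
$$\|\chi[g_1,\dots,g_n]\|\le C_F^n\,n!\,M_{(1+\kappa)(\ell(g_1)+\dots+\ell(g_n))}\qquad(g_i\in F).$$
*If $M\equiv1$ and the $\Gamma(s)$ converge on a common polydisc, then $S\cup F$ is tame.*

*Proof.* Let $\delta_\mu$ be the lowest homogeneous part of $\delta$. Choose $\xi\in K^N$ with $|\xi_j|\le1$ and $\delta_\mu(\xi)\ne0$. For $f\in K[[t]]$ put
$$\tilde f(\varepsilon,y)=f\big(\varepsilon(\xi+y)\big).$$
For $r\le1$, the image of $t^m$ has norm at most $(2r)^{|m|}/M_{|m|}$. So $\|\tilde f\|_r\le\|f\|_{2r}$, and $\mathcal C_M$ is mapped into $\mathcal A$.

We have $\tilde\delta=\varepsilon^\mu\eta$ with $\eta(0)=\delta_\mu(\xi)\neq0$. By §2, $\eta$ is a unit of $\mathcal A$. Hence $f\mapsto\tilde f$ extends to a ring homomorphism
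$$K[[t]][1/\delta]\to K[[\varepsilon,y]][1/\varepsilon].$$
It sends $\partial_{t_j}f$ to $\varepsilon^{-1}\partial_{y_j}\tilde f$. Therefore
$$\lambda(g)=\varepsilon^{-1}\sum_{j\le d}\widetilde{v_g^j}\,\partial_{y_j}$$
defines a homomorphism $\mathfrak g\to\mathcal V$.

Let $P$ be $\varepsilon\tilde\Theta$, padded with $N-d$ zero columns. Then $P\lambda(g)=\widetilde{\Gamma(g)}$, whose constant coefficient is $\chi(g)$. For $s\in S$, the first $d$ components of $\varepsilon^{1+\mu}\lambda(s)$ are
$$\eta^{-1}\operatorname{adj}(\tilde\Theta)\,\widetilde{\Gamma(s)},\tag{8}$$
and the others vanish. The vector (8) has entries in $\mathcal A$ and is divisible by $\varepsilon^{\mu-\kappa}$. Hence $\varepsilon^{1+\kappa}\lambda(s)\in\mathcal A^N$, and Lemma 1(ii) gives the estimate.

Under the additional hypothesis, one value of $r$ makes the norm of (8) finite for all $s\in S$. Shrink $r$ so that $P$ and the finitely many fields $\varepsilon^{(1+\kappa)\ell(g)}\lambda(g)$, $g\in F$, also have finite norm. Lemma 1(i) then shows that $S\cup F$ is tame. ∎

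**Proof of Theorem A.** A dominant word exists by Lemma 5. Necessity in both parts follows from Lemmas 2 and 4 with $M\equiv1$.

For sufficiency, choose $d$ independent columns of $\Omega_{\mathbf a}$, indexed by a set $J$, and let $\Theta$ be the resulting square matrix. For each $g$ there is a unique $v_g\in\sum_{j\in J}\mathbb F\,\partial_{t_j}$ with $\Gamma_{\mathbf a}(g)=\Omega_{\mathbf a}v_g$. Fields of this form are closed under brackets, so Lemma 3 gives $v_{[g,g']}=[v_g,v_{g'}]$. After renaming the variables, $(\Theta,\Gamma_{\mathbf a})$ is a singular chart.

The columns of $\Theta$ are restrictions of the series $\Gamma_{\mathbf a}(a_j)$ with $a_j\in S$, so they converge. Proposition 7 with $M\equiv1$ gives (1), and Lemma 4(i) shows that every $\rho_{\mathbf b}$ converges. If there is a common polydisc, then $S\cup\{b_1,\dots,b_d\}$ is tame, and Lemma 4(ii) applies. ∎

**Proof of the Corollary.** Apply Lemma 5 to $(\mathfrak g_0,\mathfrak g_0\cap\mathfrak h)$. It gives a dominant word $\mathbf a$ of ad-locally finite elements. For each $g\in\mathfrak g$, the series $e^{t_1\operatorname{ad}a_1}\cdots e^{t_d\operatorname{ad}a_d}g$ is then a finite combination of elements of $\mathfrak g$ with entire coefficients. Apply Theorem A(2) with $S=\mathfrak g$. ∎

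**Proof of Theorem D.** Regular words exist by Lemma 6.

(a)⇒(c). As above, $(\Omega_{\mathbf a},\Gamma_{\mathbf a})$ is a singular chart, and $\Omega_{\mathbf a}$ has entries in $\mathcal C_M$. By Cramer's rule, the entries of $\operatorname{adj}(\Omega_{\mathbf a})\Gamma_{\mathbf a}(s)$ are the determinants obtained by replacing one column of $\Omega_{\mathbf a}$ with $\Gamma_{\mathbf a}(s)$. By (6), they vanish to order at least $\sum(w_i-1)=\mu$. So $\kappa=0$, and Proposition 7 gives (c).

(c)⇒(b) is immediate.

(b)⇒(a) follows from (3) and $|m|!/m!\le d^{|m|}$.

(c)⇒(d) is Lemma 4(i).

(d)⇒(c) follows from Lemmas 6 and 2.

If $S=\mathfrak g$, all weights equal $1$, so (d) provides a realization in $\mathcal C_M$. Conversely, any such realization gives (c) by Lemma 2. ∎

**Proof of Theorem B.** If the pair is convergent, (1) gives $X=W$. For the converse we use the classical Hartogs–Lelong argument (compare [LM]). It rests on two facts from [Kl, Chapters 4–5]:

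* A countable union of pluripolar sets is pluripolar.
* If $X'\subset\mathbb C^d$ is compact and not pluripolar, there is $A$ such that every polynomial $Q$ is bounded on the unit polydisc by $A^{\deg Q}\sup_{X'}|Q|$.

Suppose $X$ is not pluripolar. Let $b_1,\dots,b_d\in S$ be a basis of $W$, and take $E=e^Z$ with $Z=\sum t_jb_j$ in §3. Then $\Omega(0)$ is invertible, and $(\Omega,\Gamma)$ is a singular chart by Lemma 3.

Fix $s\in S$ and put $Q_n(t)=\chi(\operatorname{ad}_Z^ns)/n!$, which is homogeneous of degree $n$. The compact sets
$$X_k=\{t\in K^d:\|t\|\le k,\ \|Q_n(t)\|\le k^{n+1}\text{ for all }n\}$$
cover $X$, so one of them is not pluripolar. Hence $\|Q_n\|\le C^{n+1}$ on the unit polydisc.

By Cauchy's inequalities, both $\Gamma(s)=\sum Q_n$ and $\sum Q_n/(n+1)$ converge. For $s=b_j$, the second series is the $j$-th column of $\Omega$. Proposition 7 and Lemma 4(i) now show that the pair is convergent. ∎

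## 5. Descent and Chen–Fliess series

We use the standard fact that a formal power series which is meromorphic is convergent. It follows from the faithful flatness of $K[[t]]$ over $K\{t\}$.

**Proof of Theorem C.** The implication 2⇒1 holds because $\Phi^*s=(\psi\circ\Phi)^*(\psi_*s)$.

Assume 1. The field $\Phi^*g$ is the unique $v\in\mathbb F^d$ with $v(f\circ\Phi)=(gf)\circ\Phi$ for all $f$. So $\Phi^*$ preserves brackets, and $\Phi^*g$ is meromorphic for every $g\in L$.

Choose $b_i\in L$ with $b_i(0)=e_i$, and let $B$ be the matrix with columns $b_i$. Put
$$\Theta=(B\circ\Phi)^{-1}D\Phi,\qquad\Gamma(g)=(B^{-1}g)\circ\Phi .$$
The entries are formal power series, $\Gamma(g)(0)=g(0)$, and $\Theta^{-1}\Gamma(g)=\Phi^*g$. So this is a singular chart of $(L,\{g:g(0)=0\})$.

The columns of $\Theta^{-1}$ are the meromorphic fields $\Phi^*b_i$. Hence $\Theta$ and $\Gamma(g)=\Theta\,\Phi^*g$ are meromorphic, and therefore convergent. By Proposition 7 and Lemma 4(i), the pair has a convergent realization in $d$ variables. By uniqueness of such realizations, it is $g\mapsto\psi_*g$ for a formal diffeomorphism $\psi$.

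Put $\Psi=\psi\circ\Phi$, and let $B'$ be the convergent matrix with columns $\psi_*b_i$. The chain rule gives $D\Psi=(B'\circ\Psi)\Theta$. So $z(\tau,t)=\Psi(\tau t)$ solves
$$\partial_\tau z=B'(z)\,\Theta(\tau t)\,t,\qquad z(0,t)=0.$$
This is a nonsingular analytic differential equation with parameter $t$. Its unique formal solution converges, and hence $\Psi$ converges. ∎

We also need the following theorem ([Ga], [EH]; see the discussion of strongly injective morphisms in [BCR, §1.2]). The real case follows from the complex one by taking real and imaginary parts.

**Theorem** (Gabrielov, Eakin–Harris). *Let $\Phi:(K^N,0)\to(K^d,0)$ be convergent. Then $\Phi$ has generic rank $d$ if and only if every formal series $f$ with $f\circ\Phi$ convergent is itself convergent.*

Given a homomorphism $\rho$ into formal vector fields and a word $\mathbf a$, the map $f\mapsto(\rho(E_{\mathbf a})f)|_{x=0}$ is a local algebra homomorphism. It is therefore composition with a formal map $\Phi_{\mathbf a}$. If the $\rho(a_j)$ converge, then $\Phi_{\mathbf a}$ is a composition of analytic flows applied to $0$, and so it converges.

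**Proof of Theorem E.** Necessity follows from $G(E_{\mathbf a}u)=(\rho(u)h)\circ\Phi_{\mathbf a}$. We prove sufficiency in four steps.

*Step 1: a formal realization.* As in [BLM, §4], put $\rho=\rho_{\mathbf b}$ and $h=G(E_{\mathbf b})$. Lemma 3(ii), with $\Lambda=G(\,\cdot\,u)$, gives $G(E_{\mathbf b}gu)=\rho(g)G(E_{\mathbf b}u)$. By induction $\rho(u)h=G(E_{\mathbf b}u)$, so $(\rho(u)h)(0)=G(u)$.

*Step 2: the map $\Phi=\Phi_{\mathbf a}$.* Let $v_g=\Omega_{\mathbf a}^{-1}\Gamma_{\mathbf a}(g)$. Lemma 3(ii), with $\Lambda(u)=(\rho(u)f)(0)$, gives
$$(\rho(g)f)\circ\Phi=v_g(f\circ\Phi).\tag{9}$$
Taking $f=x_i$ and $g=b_j$ shows that $\det D\Phi\ne0$. Then (9) says that $v_g=\Phi^*\rho(g)$.

Composition with $\Phi$ is injective. Indeed, $f\circ\Phi=0$ implies $(\partial_if)\circ\Phi=0$ for all $i$, so by induction all derivatives of $f$ vanish at $0$.

*Step 3: independent observables.* Let $\mathcal D_k$ be the span, over the fraction field of $K[[x]]$, of the forms $\mathrm d(\rho(u)h_i)$, where $u$ is a product of at most $k$ generators.

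If $\rho(g)(0)$ is annihilated by all these forms for all $k$, then $G(gU(\mathfrak g))=0$, so $\rho(g)(0)=0$. Hence $\bigcup_k\mathcal D_k$ has dimension $d$. In particular $h$ is nonconstant and $\mathcal D_0\ne0$.

If $\mathcal D_{k+1}=\mathcal D_k$, then $\mathcal D_k$ is stable under Lie derivatives along $\rho(S)$, so it equals the union. It follows that $\dim\mathcal D_{d-1}=d$. We can therefore choose $f_j=\rho(u_j)h_{i_j}$, for $1\le j\le d$, with each $u_j$ of length at most $d-1$ and $\det Df\ne0$.

*Step 4: descent.* By hypothesis, the series
$$f_j\circ\Phi=G_{i_j}(E_{\mathbf a}u_j),\qquad(\rho(s)f_j)\circ\Phi=G_{i_j}(E_{\mathbf a}su_j)$$
converge. By Steps 2 and 3, $\det D(f\circ\Phi)\ne0$. So (9) shows that each $v_s$ is meromorphic.

Theorem C gives $\psi$ such that $\psi_*\rho$ and $\psi\circ\Phi$ converge. The series $(h\circ\psi^{-1})\circ(\psi\circ\Phi)=G(E_{\mathbf a})$ also converges. By the Gabrielov–Eakin–Harris theorem, $h\circ\psi^{-1}$ converges. Thus $(\psi_*\rho,\,h\circ\psi^{-1})$ is an analytic realization of $G$. ∎

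**Remark.** It is asserted in [BLM, §5.7] that Fliess's bound $\|G(\omega)\|\le C^{|\omega|+1}|\omega|!$ on words $\omega$ in the generators does not suffice for an analytic realization at finite Lie rank. Theorem E shows that it does suffice, in agreement with [J].

The proposed counterexample is $f_0=x_1\partial_2+\varphi(x_2)\partial_3$, $f_1=\partial_1$, $h=x_3$, with $\varphi^{(k)}(0)=(2k+1)!$. This system satisfies $(f_1^kf_0^{k+1}h)(0)=k!\,(2k+1)!$ for a word of length $2k+1$. So it does not obey Fliess's bound. This does not affect the main theorem of [BLM].

## 6. Optimality

In the examples below, $\mathfrak g$ is a transitive algebra of formal vector fields and $\chi$ is evaluation at $0$.

**Proposition 8 (no non-dominant word is a valid test).** *Let $L$ be a transitive Lie algebra of convergent vector fields, and let $\mathbf a$ be a non-dominant word in $L$. There is a formal field $z$ such that $\Gamma_{\mathbf a}(s)$ converges for all $s\in L\cup\{z\}$, but the pair generated by $L\cup\{z\}$ is not convergent.*

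*Proof.* We have
$$\partial_{t_j}(\Phi_{\mathbf a})_i=(Y_jE_{\mathbf a}x_i)|_{x=0}=\sum_k(\Omega_{\mathbf a})_{kj}\,(\partial_{x_k}E_{\mathbf a}x_i)|_{x=0}.$$
So the convergent map $\Phi_{\mathbf a}$ has generic rank less than $d$. By the Eakin–Harris theorem, there is a divergent $f$ with $f\circ\Phi_{\mathbf a}$ convergent.

Choose $b_i\in L$ with $b_i(0)=e_i$, and put $z=fb_1$. For any word $\mathbf c$ in $L$, the Leibniz rule gives
$$\Gamma_{\mathbf c}(z)=(f\circ\Phi_{\mathbf c})\,\Gamma_{\mathbf c}(b_1).$$
This converges for $\mathbf c=\mathbf a$. It diverges for $\mathbf c=\mathbf b$, because $\Phi_{\mathbf b}$ is an analytic diffeomorphism and the first entry of $\Gamma_{\mathbf b}(b_1)$ is a convergent unit. By Theorem A, the pair is not convergent. ∎

**Proposition 9 (the length $d$ is optimal).** *For every $d$ there is a non-convergent pair of codimension $d$, with a finite generating set $S$, such that $\Gamma_{\mathbf a}(s)$ is constant for all $s\in S$ and all words $\mathbf a$ in $S$ of length less than $d$.*

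*Proof.* Let $\varphi$ be a divergent series in one variable. Put
$$z=(x_1\cdots x_d)^2\varphi(x_1)\partial_1,\qquad S=\{\partial_1,\dots,\partial_d,z\}.$$
The series $\Gamma_{(\partial_1,\dots,\partial_d)}(z)=(t_1\cdots t_d)^2\varphi(t_1)e_1$ diverges, so the pair is not convergent.

A word of length less than $d$ omits some $\partial_k$. Let $I$ be the space of formal fields divisible by $x_k$. For each letter $a$ of the word, $\operatorname{ad}_a$ maps both $S$ and $I$ into $I$. Since $\chi(I)=0$, we get $\Gamma_{\mathbf a}(s)=\chi(s)$. ∎

**Proposition 10 (the weights in Theorem D are necessary).** *Let $M$ be a weight sequence and $p\ge2$. There is a two-generated pair with weights $(1,p)$ that satisfies the conditions of Theorem D and has the following property. If it has a realization with components in $\mathcal C_{M'}$, for a weight sequence $M'$ and in any number of variables, then $M_{pk}\le C^{k+1}M'_k$ for some $C$.*

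*Proof.* Take
$$s_1=\partial_1,\qquad s_2=\Big(x_1^{p-1}+\sum_{k\ge1}M_{pk}x_2^k\Big)\partial_2 .$$
For $w=(1,p)$, both fields have $w$-order $\ge-1$ and components in $\mathcal C_M^w$. So (2) holds by Lemma 2. Brackets of length less than $p$ have no constant $\partial_2$ term, whereas $\operatorname{ad}_{s_1}^{p-1}s_2=(p-1)!\,\partial_2$. Hence the weights of the pair are $(1,p)$, and $\partial_2\in\mathfrak g$.

For $k\ge1$ we have $\chi(\operatorname{ad}_{\partial_2}^ks_2)=k!\,M_{pk}e_2$. Given a realization in $\mathcal C_{M'}$, Lemma 2 with $S=\mathfrak g$ bounds this by $C^{k+1}(k+1)!\,M'_{k+1}$. Now use (3). ∎

For $M_k=k!^\sigma$, this pair has no realization of Gevrey order less than $p\sigma$. For $p=2$ and $M'=M$, iterating the inequality along powers of $2$ forces $M$ to grow at most geometrically. Thus the convergent series are the only class $\mathcal C_M$ for which bounds on generators always yield a realization in the same class.
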